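\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem:A}{Theorem~\ref{T:A}}
\newtheorem*{theorem:B}{Theorem~\ref{T:B}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\oK}{\overline{K}}
\newcommand{\hh}{\hat{h}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Lehmer-type bounds in finite characteristic]{Lehmer-type bounds for Drinfeld modules \\ of finite characteristic}
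\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G09; Secondary 11G50, 37P30}
\keywords{Drinfeld modules, canonical heights, Lehmer's problem}

\begin{abstract}
Let $\phi$ be a Drinfeld module of rank $r$ and finite characteristic over a global function field. We show that a non-torsion point of degree $D$ has canonical height at least $cD^{-2}$, whatever the rank, provided that its conjugates satisfy no short additive relation. This covers all points with symmetric or alternating Galois group. If the rank of $\phi$ drops by at most one at every place, we obtain the bound $cD^{-1-1/r}$ for all non-torsion points. The conjectured bound $cD^{-1}$ is not reached.
\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}

In \cite{Denis92}, Denis constructed the canonical height on a Drinfeld module and proposed an analogue of Lehmer's conjecture for it. For separable points on the Carlitz module he obtained a bound of the same shape as Dobrowolski's~\cite{Dobrowolski79}. The subject of this paper is the conjecture for Drinfeld modules of finite characteristic. We do not settle it. We prove two partial results: a polynomial bound whose exponent does not depend on the module, for points in general position, and a bound for all points on a general module, whose exponent tends to the conjectured one as the rank grows.

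Let $q$ be a power of a prime $p$, let $A = \FF_q[t]$, and let $K$ be a global function field containing $\FF_q$, with algebraic closure $\oK$. We consider a Drinfeld module $\phi : A \to K[\tau]$ of rank $r \geq 1$, given by
\begin{equation} \label{E:phidef}
  \phi_t = \kappa_0 + \kappa_1 \tau + \dots + \kappa_r \tau^r, \quad \kappa_r \neq 0,
\end{equation}
where $\tau$ is the $q$-th power map, and we write $\hh$ for its canonical height. Denis's conjecture, whose general form is stated by Ghioca~\cite{GhiocaMW}, \cite{GhiocaLocal}, asks for a constant $c = c(\phi,K) > 0$ such that
\begin{equation} \label{E:Lehmer}
  \hh(\alpha) \geq \frac{c}{[K(\alpha):K]}
\end{equation}
for every non-torsion $\alpha \in \oK$.

We assume throughout that $\phi$ has finite characteristic, which means that $\kappa_0$ is algebraic over $\FF_q$. The closest earlier work is that of Ghioca~\cite{GhiocaLocal}. By estimating one local height at a time, he proved a lower bound $c\,[K(\alpha):K]^{-k}$ with an exponent $k$ depending on $\phi$. He also showed that the local form of \eqref{E:Lehmer} is false. Our arguments use all places together, and the first result is the following.

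\begin{theorem:A}
There is a constant $c = c(\phi,K) > 0$ with the following property. Let $\alpha \in \oK$ be non-torsion, and suppose that every set of at most eight $K$-conjugates of $\alpha$ is linearly independent over $\FF_p$. Then
\[
  \hh(\alpha) \geq c\,[K(\alpha):K]_{\mathrm{sep}}^{-2}.
\]
\end{theorem:A}

For a place $v$ of $K$, let $s_v$ be the rank of the stable reduction of $\phi$ at $v$, taken after a finite extension if necessary (see \S\ref{S:Notation}). A general module has $s_v \geq r-1$ everywhere (see Example~\ref{Ex:general}), and for such modules we need no hypothesis on the point.

\begin{theorem:B}
Suppose that $s_v \geq r-1$ for every place $v$ of $K$. There is a constant $c = c(\phi,K) > 0$ such that every non-torsion $\alpha \in \oK$ satisfies
\[
  \hh(\alpha) \geq c\,[K(\alpha):K]^{-1-1/r}.
\]
\end{theorem:B}

We also obtain the following bounds:
\begin{itemize}
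\item exponent $2$, on every $\phi$, for all non-torsion points whose Galois group is symmetric or alternating (see Corollary~\ref{C:Sym});
\item in the setting of Theorem~\ref{T:B}, a bound that involves only the ramification of $K(\alpha)/K$ at the bad places (see Corollary~\ref{C:Ram}).
\end{itemize}

The starting point is to split $\hh$ into bounded terms at the bad places and a non-negative intersection number with the zero section. Discarding the intersection number gives an inequality. We show that, for suitable averages of small points, this inequality can be reversed up to a factor $3/4$ (see Proposition~\ref{P:TwoSided}). There are two reasons. The bounded terms are positive definite functions on the additive group, and the inseparable endomorphisms of $\phi$ magnify intersection numbers at every place. The reversed inequality is then used in two ways:
\begin{itemize}
\item Applied to differences of conjugates, it shows that the conjugates of a bounded multiple of $\alpha$ are irregularly distributed at a fine scale. If $\hh(\alpha)$ is too small, this is incompatible with the inequality for sums of four conjugates (see \S\ref{S:Four}).
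\item Applied to the multiples $\phi_a(\alpha)$ with $\deg a < \ell$, it produces an element of $K(\alpha)$ whose normalized absolute value at some place is only slightly larger than $1$. This forces high ramification (see \S\ref{S:Ram}).
\end{itemize}

More is known about \eqref{E:Lehmer} in generic characteristic. Demangos~\cite{Demangos} proved bounds of Dobrowolski type for modules with sufficiently many supersingular primes, and Bosser and Galateau~\cite{BosserGalateau} proved polynomial bounds in general. David and Pacheco~\cite{DavidPacheco} treated points over abelian extensions, and Bauch\`ere~\cite{Bauchere} extended their work for modules with complex multiplication.

Several of our tools have well-known antecedents. Local canonical heights on Drinfeld modules go back to Poonen~\cite{Poonen95}, and decompositions of the kind used here appear in work of Ingram~\cite{Ingram}. Counting small points and averaging local heights over multiples come from work on elliptic curves by Masser~\cite{Masser89} and by Hindry and Silverman~\cite{HindrySilverman}; see Baker~\cite{Baker06} for a dynamical version. The positivity in \S\ref{S:Local} is a translation-invariant relative of the positivity of energy in non-archimedean potential theory~\cite{BakerRumely}. We prove everything we need beyond the basic properties of heights.

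In \S\ref{S:Notation} we set up heights and local normalizations, and in \S\ref{S:Local} we derive an integral formula for the local terms. The main theorems and their first consequences appear in \S\ref{S:Main}. The two-sided inequality is proved in \S\ref{S:Intersect}, and the proofs of the two theorems are completed in \S\ref{S:Four} and \S\ref{S:Ram}. Examples are given in \S\ref{S:Examples}.

\section{Notation and setting} \label{S:Notation}

For non-zero $a \in A$ we put $|a| = q^{\deg a}$, and we let $A_{<\ell}$ be the space of polynomials of degree less than $\ell$. Constants implied by $\ll$ and $\gg$ depend only on $\phi$ and $K$. Replacing the generator $t$ by $t+1$ if necessary, we assume that $\kappa_0 \neq 0$, so that $\phi_t$ is separable. We let $\wp \in A$ be the minimal polynomial of $\kappa_0$. Then $\phi_\wp(x)$ has no linear term.

For a place $v$ of $K$ with residue field of order $q_v$, we set $|x|_v = q_v^{-\ord_v(x)}$ on $K$ and fix one extension of $|\cdot|_v$ to $\oK$. For $\alpha \in \oK$, let $X_\alpha$ be its set of $K$-conjugates and $\mu_\alpha$ the uniform probability measure on $X_\alpha$. Thus $\# X_\alpha = [K(\alpha):K]_{\mathrm{sep}}$. The Weil height and canonical height are
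\[
  h(\alpha) = \sum_v \int \log^+ |x|_v \, d\mu_\alpha(x), \qquad
  \hh(\alpha) = \lim_{n \to \infty} q^{-rn} h\bigl(\phi_{t^n}(\alpha)\bigr).
\]
We use the following standard facts (see \cite{Denis92}, \cite{GhiocaMW}, \cite{Poonen95}). The function $\hh$ is invariant under $\Aut(\oK/K)$, vanishes exactly at the torsion points, and satisfies
\begin{equation} \label{E:hprops}
  \hh\bigl(\phi_a(\alpha)\bigr) = |a|^r\, \hh(\alpha), \qquad \hh(\alpha \pm \beta) \leq \hh(\alpha) + \hh(\beta).
\end{equation}

For each $v$ we choose $\gamma_v \in \oK^\times$ with
\[
  \max_{1 \leq i \leq r} \bigl| \kappa_i \gamma_v^{q^i-1} \bigr|_v = 1,
\]
and we let $s_v$ be the largest index at which the maximum is attained. Since $|\kappa_0|_v = 1$, the module $\gamma_v^{-1} \phi \gamma_v$ has integral coefficients, and its reduction has rank $s_v \geq 1$. We define
\[
  \norm{x}_v = |x/\gamma_v|_v, \qquad
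  c_v = -\frac{\log \bigl| \kappa_r \gamma_v^{q^r-1} \bigr|_v}{q^r-1}, \qquad
  W = \sum_v c_v .
\]
The set $S = \{ v \mid s_v < r \}$ of bad places is finite, with $c_v > 0$ for $v \in S$ and $c_v = 0$ otherwise. Also $|\gamma_v|_v = 1$ for almost all $v$. The product formula for $\kappa_r$ gives $W = -\sum_v \log |\gamma_v|_v$, and therefore
\begin{equation} \label{E:product}
  \sum_v \int \log \norm{x}_v \, d\mu_\beta(x) = W, \quad \beta \in \oK^\times.
\end{equation}

The function $\log^+ \norm{\phi_t(x)}_v - q^r \log^+ \norm{x}_v$ is bounded on $\oK$, and it is zero if $v \notin S$. Hence the local height
\[
  G_v(x) = \lim_{n \to \infty} q^{-rn} \log^+ \norm{\phi_{t^n}(x)}_v \geq 0
\]
exists, equals $\log^+ \norm{x}_v$ for $v \notin S$, and satisfies
\begin{equation} \label{E:localsum}
  \hh(\alpha) = \sum_v \int G_v \, d\mu_\alpha .
\end{equation}
From the definition, $G_v(\phi_t(x)) = q^r G_v(x)$ and $G_v(x+y) \leq \max(G_v(x),G_v(y))$. It follows that $G_v(\phi_a(x)) \leq |a|^r G_v(x)$.

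\begin{lemma} \label{L:Discrete}
Let $\alpha \in \oK$ have degree $D$ over $K$, let $x \in X_\alpha$, and let $f \in A$. Suppose that $0 < \log \norm{\phi_f(x)}_v \leq \delta$. Then some place of $K(\alpha)$ above $v$ has ramification index $e \gg 1/\delta$, and
\[
  \mu_\alpha \bigl\{ x' \bigm| \norm{\phi_f(x')}_v = \norm{\phi_f(x)}_v \bigr\} \geq \frac{e}{D}.
\]
\end{lemma}

\begin{proof}
Let $w$ be the place of $K(x)$ induced by $|\cdot|_v$, and let $e$ be its ramification index. For some $i \leq r$ we have $|\gamma_v|_v^{q^i-1} = |\kappa_i|_v^{-1}$. So $\log \norm{\phi_f(x)}_v$ is a positive integer multiple of $(\log q_v)/(e(q^i-1))$, and $e \gg 1/\delta$.

Let $L$ be the separable closure of $K$ in $K(x)$. Among the $K$-embeddings of $K(x)$ into $\oK$, those that pull $|\cdot|_v$ back to $w$ form a proportion $[L_w:K_v]/[L:K]$. This is at least $e/D$, because $e \leq [L_w:K_v]\,[K(x):L]$.
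\end{proof}

\begin{remark} \label{R:Good}
If $S$ is empty, then \eqref{E:Lehmer} itself holds. Indeed, for non-torsion $\alpha$ there are $v$ and $x \in X_\alpha$ with $\delta = \log \norm{x}_v > 0$. Lemma~\ref{L:Discrete} and \eqref{E:localsum} then give $\hh(\alpha) \geq \delta e/D \gg 1/D$. We therefore assume from now on that $S$ is non-empty, so that $W > 0$ and $r \geq 2$.
\end{remark}

\section{Local heights and positivity} \label{S:Local}

For each place $v$ we set
\begin{equation} \label{E:bdef}
  b_v(x) = G_v(x) - \log^+ \norm{x}_v + c_v, \quad x \in \oK.
\end{equation}
Then $b_v(0) = c_v$, and $b_v = 0$ for $v \notin S$. In this section we fix $v \in S$ and usually omit it from the notation. For real $\rho \geq 0$ and $n \geq 0$, consider the $\FF_q$-subspaces of $\oK$
\[
  B_\rho = \{ x \mid \log \norm{x} \leq \rho \}, \qquad T_n = \ker \phi_{t^n}, \qquad T = \bigcup_n T_n ,
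\]
and put $m(\rho) = [T : T \cap B_\rho]$. The function
\[
  \omega(\rho) = \max_{0 \leq i \leq r} \Bigl( \log \bigl| \kappa_i \gamma_v^{q^i-1} \bigr|_v + q^i \rho \Bigr)
\]
satisfies $\omega(\rho) \geq q\rho$. We write $\omega^n$ for its $n$-th iterate. In the two proofs below we conjugate $\phi$ by $\gamma_v$, and so assume that $\gamma_v = 1$.

\begin{lemma} \label{L:Balls}
For $\rho \geq 0$ and $n \geq 0$ we have
\[
  \phi_{t^n}(B_\rho) = B_{\omega^n(\rho)}, \qquad \phi_{t^n}^{-1}\bigl(B_{\omega^n(\rho)}\bigr) = T_n + B_\rho .
\]
The index $m(\rho)$ is finite for $\rho > 0$, and it equals $1$ for large $\rho$.
\end{lemma}

\begin{proof}
Clearly $\phi_t(B_\rho) \subseteq B_{\omega(\rho)}$. If $\phi_t(x) - y$ has no root in $B_\rho$, then its Newton polygon shows that $\log |y| > \omega(\rho)$. This gives the first equality for $n=1$, and hence for all $n$. The second follows by additivity.

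Since $|\phi_t(x)| > |x|$ for large $|x|$, we have $T \subseteq B_R$ for some $R$. Given $\rho > 0$, choose $n$ with $\omega^n(\rho) \geq R$. Then $\phi_{t^n}(T) \subseteq T \subseteq B_{\omega^n(\rho)}$, so $T \subseteq T_n + B_\rho$.
\end{proof}

We call an even function $F : \oK \to \RR$ \emph{positive definite} if $\sum_{x,y} u(x) u(y) F(x-y) \geq 0$ for all finitely supported $u : \oK \to \RR$. Taking $u$ to be an indicator function, we see that $F$ then has non-negative average over every finite subgroup of $\oK$. For $\rho, \eta > 0$ we define
\[
  k_\rho = \one_{B_\rho} - \frac{1}{m(\rho)} \one_{T + B_\rho}, \qquad
  g_v(\eta) = \int_0^\eta \frac{d\rho}{m(\rho)} > 0 .
\]
Note that $k_\rho \leq \one_{B_\rho}$, and that $k_\rho = 0$ for large $\rho$.

\begin{proposition} \label{P:Local}
The following hold.
\begin{enumerate}
\item[(a)] $b_v(x) = \int_0^\infty k_\rho(x)\, d\rho$ for all $x \in \oK$.
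\item[(b)] Each $k_\rho$ is positive definite, and hence so is $b_v$.
\item[(c)] If $x \notin T + B_\eta$, then $G_v(x) \geq g_v(\eta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Delta_n$ be the leading coefficient of $\phi_{t^n}$, so that $\log |\Delta_n| = -(q^{rn}-1)c_v$. For a variable $Y$,
\[
  \phi_{t^n}(x) + \phi_{t^n}(Y) = \Delta_n \prod_{\xi \in T_n} (Y + x - \xi).
\]
The polynomial $\phi_{t^n}(Y)$ has Gauss norm $1$ and no constant term. Taking Gauss norms, we find
\[
  \log^+ |\phi_{t^n}(x)| = -(q^{rn}-1)c_v + \sum_{\xi \in T_n} \log^+ |x - \xi| .
\]
We divide by $\# T_n = q^{rn}$ and use the identity $\log^+ |y| = \int_0^\infty (1 - \one_{B_\rho}(y))\, d\rho$ to obtain
\[
  b_v(x) = \lim_{n \to \infty} \int_0^\infty \biggl( \one_{B_\rho}(x) - \frac{\one_{T_n + B_\rho}(x)}{[T_n : T_n \cap B_\rho]} \biggr) d\rho .
\]
The integrand is bounded by $1$ and vanishes once $T \subseteq B_\rho$. For fixed $\rho > 0$ it equals $k_\rho(x)$ when $n$ is large. Dominated convergence gives (a).

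For (b), write $u(B) = \sum_{x \in B} u(x)$. Letting $H$ run over the cosets of $T + B_\rho$, and $B$ over the $m(\rho)$ cosets of $B_\rho$ inside $H$, we have
\[
  \sum_{x,y} u(x) u(y) k_\rho(x-y) = \sum_H \Biggl( \sum_{B \subseteq H} u(B)^2 - \frac{1}{m(\rho)} \Bigl( \sum_{B \subseteq H} u(B) \Bigr)^2 \Biggr).
\]
Each summand is non-negative by the Cauchy--Schwarz inequality.

Finally, taking $x = 0$ in (a) gives $c_v = \int_0^\infty (1 - 1/m(\rho))\, d\rho$. Substituting this and (a) into \eqref{E:bdef} yields
\[
  G_v(x) = \int_0^\infty \frac{1 - \one_{T+B_\rho}(x)}{m(\rho)}\, d\rho ,
\]
and (c) follows.
\end{proof}

\section{Lower bounds for canonical heights} \label{S:Main}

We now state the main results. Recall that $\phi$ has finite characteristic and arbitrary rank $r$.

\begin{theorem} \label{T:A}
There is a constant $c = c(\phi,K) > 0$ with the following property. Let $\alpha \in \oK$ be non-torsion, and suppose that every set of at most eight $K$-conjugates of $\alpha$ is linearly independent over $\FF_p$. Then
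\[
  \hh(\alpha) \geq c\,[K(\alpha):K]_{\mathrm{sep}}^{-2}.
\]
\end{theorem}

\begin{theorem} \label{T:B}
Suppose that $s_v \geq r-1$ for every place $v$ of $K$. There is a constant $c = c(\phi,K) > 0$ such that every non-torsion $\alpha \in \oK$ satisfies
\[
  \hh(\alpha) \geq c\,[K(\alpha):K]^{-1-1/r}.
\]
\end{theorem}

The proofs are given in \S\ref{S:Intersect}--\S\ref{S:Ram}. With no hypothesis on either $\phi$ or $\alpha$, we prove only the exponent $r+1$ (see Proposition~\ref{P:Crude}).

\begin{corollary} \label{C:Sym}
Let $\alpha \in \oK$ be non-torsion, with $N$ conjugates. If $\Aut(\oK/K)$ acts on $X_\alpha$ through the symmetric or the alternating group, then $\hh(\alpha) \gg N^{-2}$.
\end{corollary}

\begin{proof}
For $N < 10$ this follows from Proposition~\ref{P:Crude}. Let $N \geq 10$, and suppose that $\sum_{i=1}^8 e_i x_i = 0$ for distinct conjugates $x_i$, with $e_i \in \FF_p$ and $e_1 \neq 0$. Choose two further conjugates $x_9$ and $x_{10}$. Applying the $3$-cycle $(x_1\,x_9\,x_{10})$ and subtracting, we get $e_1(x_1 - x_9) = 0$, which is absurd. So Theorem~\ref{T:A} applies.
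\end{proof}

\begin{remark}
A Drinfeld module over a more general coefficient ring has the same canonical height and the same torsion points as its restriction to a polynomial subring. Since the exponent in Theorem~\ref{T:A} does not involve the rank, that theorem and Corollary~\ref{C:Sym} hold for all coefficient rings.
\end{remark}

\section{Intersection estimates} \label{S:Intersect}

By a \emph{measure} we mean a finitely supported probability measure on $\oK$, and we call it \emph{invariant} if it is fixed by $\Aut(\oK/K)$. If $x$ and $y$ are independent with laws $u$ and $u'$, we write $u \ominus u'$ for the law of $x - y$.

A measure is of \emph{positive type} if it is a convex combination of measures $u \ominus u$, where $u$ need not be invariant. The uniform measure on a finite subgroup is of positive type, and the property is preserved by pushing forward along any $\phi_a$. By Proposition~\ref{P:Local}(b), $\int b_v \, d\nu \geq 0$ whenever $\nu$ is of positive type. For a measure $\nu$ we put
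\[
  \bb(\nu) = \sum_{v \in S} \int b_v \, d\nu, \qquad \hh(\nu) = \int \hh \, d\nu,
\]
and we let $\nu(0)$ be its mass at the origin.

\begin{proposition} \label{P:TwoSided}
Let $\nu$ be an invariant measure.
\begin{enumerate}
\item[(a)] We have $\bb(\nu) \leq W \nu(0) + \hh(\nu)$.
\item[(b)] If $\nu$ is of positive type and $\phi_{\wp^2}$ kills no non-zero point of its support, then
\[
  \bb(\nu) \geq \tfrac{3}{4} W \nu(0) - |\wp|^{2r}\, \hh(\nu).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $x \neq 0$ let $i_v(x) = \log^+ (1/\norm{x}_v)$, and put $\bi(\nu) = \sum_v \int_{x \neq 0} i_v \, d\nu \geq 0$. We have $b_v + i_v = G_v - \log \norm{\cdot}_v + c_v$ on $\oK^\times$. By \eqref{E:product} and \eqref{E:localsum}, it follows that $\bb(\mu_\beta) + \bi(\mu_\beta) = \hh(\beta)$ for $\beta \neq 0$. Also $\bb(\mu_0) = W$. Since $\nu$ is a convex combination of measures $\mu_\beta$, we obtain
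\begin{equation} \label{E:identity}
  \bb(\nu) + \bi(\nu) = W \nu(0) + \hh(\nu),
\end{equation}
which proves (a).

For (b), let $\nu'$ be the image of $\nu$ under $\phi_{\wp^2}$. It is invariant and of positive type, so $\bb(\nu') \geq 0$. By hypothesis $\nu'(0) = \nu(0)$. At every place, $\gamma_v^{-1} \phi_\wp \gamma_v$ has integral coefficients and no linear term, so
\[
  \norm{x}_v \leq 1 \quad \Longrightarrow \quad \norm{\phi_\wp(x)}_v \leq \norm{x}_v^q .
\]
Hence $\bi(\nu') \geq q^2\, \bi(\nu) \geq 4\, \bi(\nu)$. Applying \eqref{E:identity} to $\nu'$, we find
\[
  4\, \bi(\nu) \leq \bi(\nu') \leq W \nu(0) + |\wp|^{2r}\, \hh(\nu).
\]
Inserting this into \eqref{E:identity} for $\nu$ gives (b).
\end{proof}

Part (a) and a pigeonhole argument, in the manner of \cite{HindrySilverman} and \cite{Masser89}, give a first bound. We need it only for points with few conjugates.

\begin{proposition} \label{P:Crude}
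If $\alpha$ is non-torsion and has $N$ conjugates, then $\hh(\alpha) \gg N^{-r-1}$.
\end{proposition}

\begin{proof}
Fix $v \in S$, and put $\eta = c_v/2$ and $m = m(\eta)$. Let $\ell$ be the least integer with $q^\ell \geq 4mWN/c_v$, so that $q^\ell \ll N$. We may assume that $q^{r\ell} N \hh(\alpha) < g_v(\eta)$. Since $G_v(\alpha) \leq N \hh(\alpha)$, Proposition~\ref{P:Local}(c) shows that $\phi_a(\alpha) \in T + B_\eta$ for all $a \in A_{<\ell}$. So the subgroup
\[
  V = \{ a \in A_{<\ell} \mid \phi_a(\alpha) \in B_\eta \}
\]
has at least $q^\ell/m$ elements.

Let $\nu$ be the law of $\phi_a(x)$, for $a \in V$ and $x \in X_\alpha$ independent and uniform. It is invariant, and $\nu(0) = 1/\# V$. For each $x$, each bad place and each $\rho$, the average of $k_\rho(\phi_a(x))$ over $a \in V$ is non-negative. For $x = \alpha$, at the place $v$ and with $\rho \geq \eta$, this average is $k_\rho(0)$. Moreover $\int_\eta^\infty k_\rho(0)\, d\rho \geq c_v - \eta$. Therefore
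\[
  \frac{c_v}{2N} \leq \bb(\nu) \leq \frac{mW}{q^\ell} + q^{r\ell}\, \hh(\alpha) \leq \frac{c_v}{4N} + q^{r\ell}\, \hh(\alpha),
\]
and the result follows.
\end{proof}

\section{Sums of four conjugates and proof of Theorem~\ref{T:A}} \label{S:Four}

We first fix some constants that depend only on $\phi$ and $K$. Writing $m_v$ for the index function at $v$, we set
\[
  \eta = \frac{W}{128\, \# S}, \qquad m = \sum_{v \in S} m_v(\eta), \qquad J = 8m, \qquad n = 2mJ, \qquad a_0 = t^n \wp^2 .
\]
Let $\alpha$ be as in Theorem~\ref{T:A}, and put $X = X_\alpha$ and $N = \# X$. By Proposition~\ref{P:Crude} we may assume that
\begin{equation} \label{E:Nlarge}
  N > 625\, |a_0|^r .
\end{equation}
Choose $\varepsilon = \varepsilon(\phi,K) > 0$ so small that
\begin{equation} \label{E:eps}
  q^{rn} \varepsilon < \min_{v \in S} g_v(\eta), \qquad 2J q^{rn} \varepsilon < W, \qquad 8\, |\wp|^{2r} q^{rn} \varepsilon \leq W .
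\end{equation}
We may also assume that $\hh(\alpha) \leq \varepsilon/N$, as otherwise there is nothing to prove.

\begin{lemma} \label{L:Count}
The map $\phi_{a_0}$ is injective on $X$, and at most $4N^2$ quadruples $(x_1,\dots,x_4) \in X^4$ satisfy $\phi_{a_0}(x_1 - x_2 + x_3 - x_4) = 0$.
\end{lemma}

\begin{proof}
To a quadruple we attach the formal sum $[x_1] - [x_2] + [x_3] - [x_4]$ in the $\FF_p$-vector space with basis $X$. By the independence hypothesis, the value $\xi = x_1 - x_2 + x_3 - x_4$ determines this formal sum. An entry that lies outside the support of the formal sum must occur at least twice in the quadruple.

For $\xi = 0$ this leaves at most $3N^2$ quadruples. For a given $\xi \neq 0$, the support has between one and four elements, and at most one element outside it can occur. This leaves at most $5^4 N$ quadruples. By \eqref{E:Nlarge}, fewer than $N^2$ quadruples have $\xi \in \ker \phi_{a_0} \setminus \{0\}$, and the second assertion follows.

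Suppose that $\phi_{a_0}$ is not injective on $X$. Since $\Aut(\oK/K)$ is transitive on $X$, at least $N$ pairs $(x,y)$ have $x - y \in \ker \phi_{a_0} \setminus \{0\}$. The quadruples $(x,y,w,w)$ with $w \in X$ then contradict the previous count.
\end{proof}

On finitely supported functions $\oK \to \RR$ we consider the symmetric bilinear form
\[
  Q(u,u') = \sum_{v \in S} \sum_{x,y} u(x) u'(y)\, b_v(x-y),
\]
and we abbreviate $Q(u) = Q(u,u)$. For measures, $Q(u,u') = \bb(u \ominus u')$. Splitting the integral in Proposition~\ref{P:Local}(a), we write $Q = Q^+ + Q^-$, where $Q^+$ comes from $\rho \geq \eta$ and $Q^-$ from $\rho < \eta$. Both forms are positive semidefinite.

For $0 \leq i < n$, let $\mu_i$ be the image of $\mu_\alpha$ under $\phi_{t^i}$. By Lemma~\ref{L:Count}, it is uniform on $N$ points.

\begin{lemma} \label{L:Fine}
There is an index $i < n$ with $Q^-(\mu_i) \geq W/(4N)$.
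\end{lemma}

\begin{proof}
The measure $\mu_i \ominus \mu_i$ has mass $1/N$ at the origin and height at most $2q^{rn} \varepsilon/N$. By Lemma~\ref{L:Count} it satisfies the hypotheses of Proposition~\ref{P:TwoSided}(b). Using \eqref{E:eps} we get $Q(\mu_i) \geq W/(2N)$ for every $i$. So it suffices to find $i$ with $Q^+(\mu_i) < W/(4N)$. Suppose that there is none.

Every point $x$ in the support of some $\mu_i$ has $G_v(x) \leq q^{rn} N \hh(\alpha) < g_v(\eta)$, and so lies in $T + B_\eta$, at each $v \in S$. For $\rho \geq \eta$ the function $k_\rho$ is invariant under translation by $B_\eta$. Hence, for $u$ in the real span of the $\mu_i$, the value $Q^+(u)$ depends only on the $m$ numbers $u(B)$, where $B$ is a coset of $B_\eta$ in $T + B_\eta$ at some $v \in S$. Thus $Q^+$ has rank at most $m$ on this span, and there are linear forms $L_1, \dots, L_m$ with $Q^+(u) = \sum_j L_j(u)^2$.

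For each $i$ there is a $j$ with $L_j(\mu_i)^2 \geq W/(4mN)$. As $n = 2mJ$, there is a set $I$ of $J$ indices $i$ that share the same $j$ and the same sign of $L_j(\mu_i)$. The function $u = \sum_{i \in I} \mu_i$ then satisfies
\[
  Q(u) \geq Q^+(u) \geq \frac{J^2 W}{4mN} = \frac{2JW}{N}.
\]
On the other hand, the $\mu_i$ have disjoint supports, because the points in the support of $\mu_i$ have height $q^{ri} \hh(\alpha) > 0$. Applying Proposition~\ref{P:TwoSided}(a) to each $\mu_i \ominus \mu_{i'}$ with $i, i' \in I$, we obtain
\[
  Q(u) \leq \frac{JW}{N} + \frac{2J^2 q^{rn} \varepsilon}{N} < \frac{2JW}{N}.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Take $i$ as in Lemma~\ref{L:Fine}, put $\nu = \mu_i \ominus \mu_i$, and let $\delta_0$ be the unit mass at the origin. Then
\[
  Q^-(\delta_0,\nu) = Q^-(\mu_i) \geq \frac{W}{4N}, \qquad Q^-(\delta_0) \leq \eta\, \# S = \frac{W}{128}.
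\]
The measure $\nu \ominus \nu$ is the law of $\phi_{t^i}(x_1 - x_2 + x_3 - x_4)$ for independent uniform $x_j \in X$. By Lemma~\ref{L:Count}, its mass at the origin is at most $4/N^2$. So Proposition~\ref{P:TwoSided}(a) gives
\[
  Q^-(\nu) \leq Q(\nu) \leq \frac{4W}{N^2} + 4 q^{rn}\, \hh(\alpha).
\]
The Cauchy--Schwarz inequality for $Q^-$ now yields
\[
  \frac{W^2}{16 N^2} \leq \frac{W}{128} \biggl( \frac{4W}{N^2} + 4 q^{rn}\, \hh(\alpha) \biggr),
\]
that is, $\hh(\alpha) \geq W q^{-rn} N^{-2}$.
\end{proof}

\section{Ramification estimates and proof of Theorem~\ref{T:B}} \label{S:Ram}

In this section we assume that $s_v = s := r-1$ for all $v \in S$. We begin with the local structure at a fixed $v \in S$, in the notation of \S\ref{S:Local}. For $j \geq 0$ put
\[
  \rho_j = -\frac{\log \bigl| \kappa_r \gamma_v^{q^r-1} \bigr|_v}{(q^r - q^s)\, q^{sj}}, \qquad \Omega_j = B_{\rho_j}, \qquad U_j = \phi_{t^j}^{-1}(\Omega_0).
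\]
We have $\omega(\rho) = q^s \rho$ for $0 \leq \rho \leq \rho_0$. Comparing the terms of $\phi_t$, we see that
\begin{equation} \label{E:scaling}
  \log^+ \norm{\phi_t(x)} = q^s \log^+ \norm{x} \quad \textup{if $\log \norm{x} < \rho_0$},
\end{equation}
and that $\phi_t$ maps the complement of $\Omega_0$ into itself. Thus the $U_j$ form a decreasing chain of subspaces containing $T$, and $k_\rho = 0$ for $\rho \geq \rho_0$. Lemma~\ref{L:Balls} gives $U_j = T_j + \Omega_j = T + \Omega_j$. Applying Proposition~\ref{P:Local}(c) to $\phi_{t^j}(x)$ with $\eta = \rho_0$, we get
\begin{equation} \label{E:depth}
  x \notin U_j \quad \Longrightarrow \quad G_v(x) \gg q^{-rj}.
\end{equation}

By the Newton polygon, $q^s$ of the roots of $\phi_t$ lie in $B_0$, and the others have $\log \norm{x} = \rho_0$. So $U_1/\Omega_1$ has order $q$, and $\log \norm{x} = \rho_0$ on $U_1 \setminus \Omega_1$. We fix an $\FF_q$-linear map $\chi : U_1 \to \FF_q$ with kernel $\Omega_1$.

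\begin{lemma} \label{L:Digits}
Let $j \geq 1$ and $\rho_j \leq \rho < \rho_{j-1}$. Then $m(\rho) = q^j$, and for $x \in U_j$,
\[
  x \in B_\rho \iff x \in \Omega_j \iff \chi(\phi_a(x)) = 0 \ \textup{for all $a \in A_{<j}$}.
\]
In particular, $k_\rho = \one_{\Omega_j} - q^{-j}$ on $U_j$.
\end{lemma}

\begin{proof}
Let $0 \leq i < j$ and $x \in U_j \cap \Omega_i$. Then $\phi_{t^i}(x) \in U_1$, and \eqref{E:scaling} gives $\log^+ \norm{\phi_{t^i}(x)} = q^{si} \log^+ \norm{x}$. So either $\chi(\phi_{t^i}(x)) = 0$ and $x \in \Omega_{i+1}$, or $\chi(\phi_{t^i}(x)) \neq 0$ and $\log \norm{x} = \rho_i$. The equivalences follow by induction on $i$.

Consequently $x \mapsto (\chi(\phi_{t^i}(x)))_{i<j}$ embeds $T/(T \cap B_\rho)$ in $\FF_q^j$. Since $\phi_{t^i}(\Omega_i) = \Omega_0$, there is $\xi \in T \cap \Omega_i$ with $\phi_{t^i}(\xi) \in T_1 \setminus \Omega_1$. The first non-zero coordinate of its image is the one with index $i$. Hence the embedding is onto.
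\end{proof}

For $\ell, j \geq 1$ and $x \in \oK$, we define
\begin{gather*}
  K_{\ell,\rho}(x) = q^{-\ell} \sum_{a \in A_{<\ell}} k_\rho(\phi_a(x)), \\
  Z_{\ell,j}(x) = \# \{ f \in A_{<j} \mid f \neq 0,\ \phi_f(x) \in \Omega_\ell \}.
\end{gather*}
By positive definiteness, $0 \leq K_{\ell,\rho}(x) \leq 1$.

\begin{lemma} \label{L:Duality}
If $x \in U_{\ell+j}$, then
\[
  q^{-\ell}\, \# \{ a \in A_{<\ell} \mid \phi_a(x) \in \Omega_j \} = q^{-j} \bigl( 1 + Z_{\ell,j}(x) \bigr),
\]
and $K_{\ell,\rho}(x) = q^{-j} Z_{\ell,j}(x)$ for $\rho_j \leq \rho < \rho_{j-1}$.
\end{lemma}

\begin{proof}
Consider the pairing $(a,f) \mapsto \chi(\phi_{af}(x))$ on $A_{<\ell} \times A_{<j}$. We have $\phi_a(x) \in U_j$ and $\phi_f(x) \in U_\ell$. By Lemma~\ref{L:Digits}, the left kernel is $\{ a \mid \phi_a(x) \in \Omega_j \}$ and the right kernel is $\{ f \mid \phi_f(x) \in \Omega_\ell \}$. They have the same codimension, which gives the first formula. The second follows from the first and Lemma~\ref{L:Digits}.
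\end{proof}

Now fix a non-torsion $\alpha$, and write $\mu = \mu_\alpha$. For non-zero $f \in A$ and $\ell \geq 1$, let $\nu_{f,\ell}$ be the law of $\phi_{af}(x)$, for $a \in A_{<\ell}$ and $x \in X_\alpha$ independent and uniform. This measure is invariant and of positive type, and the only torsion point in its support is $0$. Moreover,
\begin{equation} \label{E:nufl}
  \nu_{f,\ell}(0) = q^{-\ell}, \qquad \hh(\nu_{f,\ell}) \leq |f|^r q^{r\ell}\, \hh(\alpha).
\end{equation}

\begin{lemma} \label{L:Mass}
For non-zero $f \in A$ and $\ell \geq 1$,
\[
  \mu \{ x \mid \phi_f(x) \in \Omega_\ell \} \ll q^{-\ell} + |f|^r q^{r\ell}\, \hh(\alpha).
\]
\end{lemma}

\begin{proof}
If $\phi_f(x) \in \Omega_\ell$, then $\phi_{af}(x) \in \Omega_1$ for all $a \in A_{<\ell}$. So $K_{\ell,\rho}(\phi_f(x)) = 1 - 1/q$ for $\rho_1 \leq \rho < \rho_0$. All other contributions to $\bb(\nu_{f,\ell})$ are non-negative, so the mass in question is $\ll \bb(\nu_{f,\ell})$. Now apply Proposition~\ref{P:TwoSided}(a) and \eqref{E:nufl}.
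\end{proof}

Given an integer $d \geq 1$, we split the average of $b_v(\phi_a(x))$ over $a \in A_{<\ell}$ into the two non-negative terms
\[
  P^+_{v,\ell}(x) = \int_{\rho_d}^{\rho_0} K_{\ell,\rho}(x)\, d\rho, \qquad
  P^-_{v,\ell}(x) = \int_0^{\rho_d} K_{\ell,\rho}(x)\, d\rho .
\]

\begin{lemma} \label{L:Tail}
Uniformly in $d, \ell \geq 1$,
\[
  \int P^-_{v,\ell} \, d\mu \ll q^{-\ell - d/4} + q^{r(\ell+d)}\, \hh(\alpha).
\]
\end{lemma}

\begin{proof}
We first claim that for every $x \in \oK$,
\begin{equation} \label{E:pointwise}
  P^-_{v,\ell}(x) \ll \sum_{j \geq d} q^{-rj} Z_{\ell,j}(x) + q^{r(\ell+d)} G_v(x).
\end{equation}
If $x \notin U_{\ell+d}$, this follows from \eqref{E:depth} and the bound $P^-_{v,\ell} \leq \rho_0$. Otherwise let $j_0 = \sup \{ j \mid x \in U_{\ell+j} \}$, so that $d \leq j_0 \leq \infty$. For $d < j \leq j_0$, Lemma~\ref{L:Duality} shows that the interval $[\rho_j,\rho_{j-1})$ contributes at most
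\[
  \rho_{j-1} q^{-j} Z_{\ell,j}(x) \ll q^{-rj} Z_{\ell,j}(x).
\]
If $j_0$ is finite, there remains the range $\rho < \rho_{j_0}$, where $k_\rho \leq \one_{\Omega_{j_0}}$. By the first formula of Lemma~\ref{L:Duality}, this range contributes at most $\rho_0 q^{-rj_0} (1 + Z_{\ell,j_0}(x))$. As $x \notin U_{\ell+j_0+1}$, we have $q^{-rj_0} \ll q^{r\ell} G_v(x)$ by \eqref{E:depth}. This proves \eqref{E:pointwise}.

Next let $0 \neq f \in A_{<j}$, and put $\ell' = \ell - \lfloor 3j/4 \rfloor$. If $\ell' \geq 1$, then $\Omega_\ell \subseteq \Omega_{\ell'}$, and Lemma~\ref{L:Mass} with $\ell'$ in place of $\ell$ gives
\[
  \mu \{ x \mid \phi_f(x) \in \Omega_\ell \} \ll q^{3j/4 - \ell} + q^{r\ell + rj/4}\, \hh(\alpha).
\]
If $\ell' \leq 0$, the same bound is trivial. Summing over $f$ and using $r \geq 2$, we find
\[
  q^{-rj} \int Z_{\ell,j} \, d\mu \ll q^{-\ell - j/4} + q^{r\ell - j/2}\, \hh(\alpha).
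\]
We sum over $j \geq d$ and use \eqref{E:pointwise}, together with $\int G_v \, d\mu \leq \hh(\alpha)$.
\end{proof}

In the next statement, the numbers $\rho_j$ are those attached to the place $v$.

\begin{proposition} \label{P:Annulus}
There are $d \geq 1$ and $\varepsilon > 0$, depending only on $\phi$ and $K$, with the following property. Let $\alpha$ be non-torsion, and suppose that $\ell \geq 1$ satisfies $q^{(r+1)\ell}\, \hh(\alpha) \leq \varepsilon$. Then there are $v \in S$, $x \in X_\alpha$ and non-zero $f \in A_{<d}$ such that
\[
  \rho_{\ell+1} < \log \norm{\phi_f(x)}_v \leq \rho_\ell .
\]
\end{proposition}

\begin{proof}
Let $d$ and $\ell$ be arbitrary for now, and suppose that no such $v$, $x$ and $f$ exist. Then at each $v \in S$ we have $Z_{\ell,j} = Z_{\ell+1,j}$ on $X_\alpha$ for all $j \leq d$. By Lemma~\ref{L:Duality}, $P^+_{v,\ell} = P^+_{v,\ell+1}$ on $X_\alpha \cap U_{\ell+d+1}$. On the remaining conjugates we use $P^+_{v,\ell} \leq \rho_0$. By \eqref{E:depth}, their total mass is $\ll q^{r(\ell+d)} \hh(\alpha)$. Since
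\[
  \bb(\nu_{1,\ell}) = \sum_{v \in S} \int \bigl( P^+_{v,\ell} + P^-_{v,\ell} \bigr)\, d\mu
\]
and $P^-_{v,\ell+1} \geq 0$, Lemma~\ref{L:Tail} gives
\[
  \bb(\nu_{1,\ell}) - \bb(\nu_{1,\ell+1}) \leq C_1 \bigl( q^{-\ell-d/4} + q^{r(\ell+d)}\, \hh(\alpha) \bigr).
\]
On the other hand, we may apply Proposition~\ref{P:TwoSided}(b) to $\nu_{1,\ell}$ and Proposition~\ref{P:TwoSided}(a) to $\nu_{1,\ell+1}$. As $3/4 - 1/q \geq 1/4$, we get from \eqref{E:nufl} that
\[
  \bb(\nu_{1,\ell}) - \bb(\nu_{1,\ell+1}) \geq \tfrac{1}{4} W q^{-\ell} - C_2\, q^{r\ell}\, \hh(\alpha).
\]
Here $C_1$ and $C_2$ depend only on $\phi$ and $K$. Together these show that
\[
  \tfrac{1}{4} W \leq C_1 q^{-d/4} + \bigl( C_1 q^{rd} + C_2 \bigr) q^{(r+1)\ell}\, \hh(\alpha).
\]
We choose $d$ with $C_1 q^{-d/4} < W/8$, and then $\varepsilon$ with $(C_1 q^{rd} + C_2)\varepsilon < W/8$. With these choices the last inequality contradicts the hypothesis on $\ell$.
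\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Let $D = [K(\alpha):K]$, and let $\ell \geq 1$ satisfy $q^{(r+1)\ell}\, \hh(\alpha) \leq \varepsilon$. Take $v$, $x$ and $f$ from Proposition~\ref{P:Annulus}, and note that $|f| \ll 1$. We bound the same mass from below by Lemma~\ref{L:Discrete}, with $\delta = \rho_\ell$, and from above by Lemma~\ref{L:Mass}:
\[
  \frac{q^{(r-1)\ell}}{D} \ll \mu \{ x' \mid \phi_f(x') \in \Omega_\ell \} \ll q^{-\ell} + q^{r\ell}\, \hh(\alpha) \ll q^{-\ell}.
\]
Thus $q^{r\ell} \leq C_3 D$ for a constant $C_3 = C_3(\phi,K) \geq 1$.

Now let $\ell$ be the least integer with $q^{r\ell} > C_3 D$. By what we have just shown,
\[
  \hh(\alpha) > \varepsilon\, q^{-(r+1)\ell} \gg D^{-1-1/r}. \qedhere
\]
\end{proof}

\begin{corollary} \label{C:Ram}
Suppose that $S$ is non-empty and that $s_v = r-1$ for all $v \in S$. Let $\alpha$ be non-torsion, and let $E$ be the largest ramification index of $K(\alpha)/K$ above $S$. Then
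\[
  \hh(\alpha) \gg E^{-(r+1)/(r-1)}.
\]
\end{corollary}

\begin{proof}
If $\ell \geq 1$ and $q^{(r+1)\ell}\, \hh(\alpha) \leq \varepsilon$, then Proposition~\ref{P:Annulus} and Lemma~\ref{L:Discrete} give $q^{(r-1)\ell} \leq C_4 E$, with $C_4 = C_4(\phi,K) \geq 1$. Take the least $\ell$ for which this inequality fails.
\end{proof}

\section{Examples} \label{S:Examples}

In the first two examples we take $K = \FF_q(z)$.

\begin{example} \label{Ex:general}
Let $r \geq 2$ and $k \geq 1$. In \eqref{E:phidef}, take $\kappa_0 \in \FF_q^\times$ and $\kappa_i \in \FF_q[z]$ with $\deg \kappa_i \leq (q^i-1)k$. Suppose that
\[
  \deg \kappa_r = (q^r-1)k, \qquad \gcd(\kappa_{r-1},\kappa_r) = 1.
\]
These conditions hold on a Zariski dense open subset of the space of coefficients. At a finite place, all $\kappa_i$ are integral and one of $\kappa_{r-1}$, $\kappa_r$ is a unit, so $s_v \geq r-1$. At the infinite place we may take $\gamma_v = z^{-k}$, and then $s_v = r$. So Theorem~\ref{T:B} applies. It gives the exponent $4/3$ in rank $3$ and $5/4$ in rank $4$.
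\end{example}

\begin{example}
Let $1 \leq s < r$ and $\phi_t = 1 + z\tau^s + \tau^r$. The only bad place is the infinite one. There $\gamma_v^{q^s-1} = z^{-1}$ is an admissible choice, so $s_v = s$ and
\[
  W = \frac{\log q}{q^s-1}.
\]
Theorem~\ref{T:B} applies only when $s = r-1$. For all $r$ and $s$, Corollary~\ref{C:Sym} gives $\hh(\alpha) \gg D^{-2}$ for each separable non-torsion point $\alpha$ of degree $D$ with Galois group $S_D$ or $A_D$.
\end{example}

\begin{example}
Let $\beta \in K$ be non-torsion, and let $\phi_{t^n}(\alpha) = \beta$. Then $D = [K(\alpha):K] \leq q^{rn}$, so
\[
  \hh(\alpha) = q^{-rn}\, \hh(\beta) \leq \hh(\beta)/D .
\]
By Proposition~\ref{P:Crude}, $D \to \infty$ with $n$. Hence the exponent $1 + 1/r$ in Theorem~\ref{T:B} cannot be lowered below $1$.

If $\phi_{t^n}(x) - \beta$ is irreducible, then $X_\alpha$ is a coset of $T_n$, and the equation $x_1 - x_2 + x_3 - x_4 = 0$ has $D^3$ solutions in $X_\alpha$. So the conclusion of Lemma~\ref{L:Count} can fail without the independence hypothesis. That lemma is the only place where the hypothesis is used, and we do not know how to remove it from Theorem~\ref{T:A}.
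\end{example}

\end{document}
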